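# THE SUPPORT PROBLEM FOR SETS OF EXPONENTS OF POSITIVE DENSITY

Claude

*Autonomous unpublished manuscript*

**ABSTRACT.** Let $a$ and $b$ be non-zero algebraic numbers, $a$ not a root of unity, and let $G$ be any linear recurrence of algebraic numbers. Suppose that every prime dividing $a^n-b$ divides $G(n)$, for all $n$ in a set of positive upper density. We prove that $G(n)/(a^n-b)$ is then a linear recurrence along an arithmetic progression. In particular, if $a,c>1$ are integers and $c$ is not a power of $a$, then for almost all $n$ some prime divides $a^n-1$ but not $c^n-1$.

---

Erdős asked whether an integer $a>1$ is determined by the sets of primes dividing $a^n-1$, for $n=1,2,\ldots$. This note shows that any set of exponents of positive upper density suffices. It also allows an arbitrary shift $a^n-b$, and comparison with an arbitrary linear recurrence.

The original question was settled by C. Corrales-Rodrigáñez and R. Schoof [3]. Their theorem was extended to abelian varieties by M. Larsen [8], and to products of abelian varieties and tori by A. Perucca [10]; variants with several points were studied by S. Barańczuk [1]. These papers use Kummer theory to find a prime and then choose an exponent to suit it, so the hypothesis is imposed on every exponent.

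A second line of work counts primes with multiplicity. It includes A. van der Poorten's Hadamard quotient theorem [13], its strengthening by P. Corvaja and U. Zannier [5], and the gcd bounds of Y. Bugeaud, Corvaja and Zannier [2] and A. Levin [9]. Corvaja and J. Noguchi [4] applied such methods to a version of Erdős's question for divisors on tori, assuming divisibility in place of inclusion of supports. A gcd bound does not by itself compare supports, since two integers with the same prime factors can have a very small gcd. Overcoming this is the point of the present note.

Throughout, $K$ is a number field, $S$ a finite set of places containing the archimedean ones, and $\mathcal O$ the ring of $S$-integers. A *recurrence over $\mathcal O$* is a sequence
$$G(n)=\sum_i g_i(n)\beta_i^n,\qquad g_i\in\mathcal O[z],\quad \beta_i\in\mathcal O^*.$$
After enlarging $K$ and $S$, every linear recurrence of algebraic numbers has this form for large $n$. We prove the following.

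**Theorem 1:** *Let $a,b\in\mathcal O^*$, with $a$ not a root of unity, and let $G$ be a recurrence over $\mathcal O$. Let $s$ be the rank of the group generated by $a$ and the $\beta_i$, let $w$ be the order of its torsion subgroup, and put $\delta=1/(6s+16)$. Consider the positive integers $n$ such that, for every non-zero prime $\mathfrak p$ of $\mathcal O$,*
$$a^n\equiv b \pmod{\mathfrak p}\ \Longrightarrow\ G(n)\equiv0\pmod{\mathfrak p}.\tag{1}$$
*For each residue class modulo $w$, exactly one of the following holds.*

*(a) There is a recurrence $H$ over $\mathcal O$ with $G(n)=(a^n-b)H(n)$ for all $n$ in the class.*

*(b) Only $O\bigl(x/(\log x)^{\delta}\bigr)$ integers $n\le x$ in the class satisfy (1).*

In case (a), every $n$ in the class satisfies (1). The residue classes cannot be dispensed with: for $2^n-3$ and $G(n)=(-2)^n+3$, the odd class is of type (a) and the even class of type (b). For suitable $K$ and $S$, every non-degenerate binary recurrence with distinct roots is an $S$-unit multiple of some $a^n-b$, so the theorem applies to all such sequences.

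The theorem has limits. We do not prove that the set in (b) is finite, and we cannot replace $a^n-b$ by a general recurrence. Nor do we obtain the analogue for points of abelian varieties, so Theorem 1 does not contain the theorem of [8].

For a place $v$ of $K$, let $|\ |_v$ extend the usual absolute value on $\mathbb Q_v$, and put
$$d_v=\frac{[K_v:\mathbb Q_v]}{[K:\mathbb Q]},\qquad \lambda_v(\xi)=d_v\log\max(1,|\xi|_v^{-1})\quad(\xi\in K^*).$$
The absolute logarithmic height is $h(\xi)=\sum_v\lambda_v(\xi)$. For non-zero $\xi\in\mathcal O$ and $\mathfrak p\notin S$, we have
$$\lambda_{\mathfrak p}(\xi)=\operatorname{ord}_{\mathfrak p}(\xi)\,\frac{\log \mathrm N\mathfrak p}{[K:\mathbb Q]}.$$

Theorem 1 will follow from a sharper statement. For almost all $n$, the primes that $a^n-b$ shares with an independent recurrence account for a negligible part of its height, even when they are counted with their full multiplicity in $a^n-b$.

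**Proposition 2:** *Let $a,c_1,\ldots,c_r\in\mathcal O^*$ be multiplicatively independent, with $r\ge0$. Let $b\in\mathcal O^*$, and let $E\in\mathcal O[z,x_1,\ldots,x_r]$ be non-zero. Put*
$$E[n]=E(n,c_1^n,\ldots,c_r^n),\qquad s=r+1,\qquad \delta=1/(6s+16).$$
*Then for all but $O\bigl(x/(\log x)^\delta\bigr)$ positive integers $n\le x$,*
$$\sum_{\mathfrak p\notin S,\ \mathfrak p\nmid E[n]}\lambda_{\mathfrak p}(a^n-b)=n\,h(a)+O\Bigl(\frac n{(\log n)^\delta}\Bigr).\tag{2}$$

For example, let $a,c>1$ be multiplicatively independent integers. For almost all $n$, the largest divisor of $a^n-1$ composed of primes dividing $c^n-1$ is at most $\exp\bigl(O(n/(\log n)^{1/28})\bigr)$.

The idea of the proof is this. For $n$ of size $N$, the primes below $\sqrt N$ contribute little on average. Every other prime divides $a^n-b$ to order at most $k=O(N/\log N)$. Raising $E$ to a power of this size therefore turns common support into divisibility. Since $k$ is smaller than the number of available exponents by a factor $\log N$, there is just enough room for a transcendence argument.

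The expansion of $1/(a^n-b)$ in a geometric series is familiar from [2] and [5]. The scheme of auxiliary polynomial, Liouville inequality and zero estimate is that of Gelfond and Schneider.

Implied constants below may depend on $K$, $S$, $a$, $b$, the $c_i$ and $E$, but not on $N$. We first show that no single place contributes much on average.

**Lemma 3:** *Let $a,b\in K^*$, with $a$ not a root of unity. For large $N$, uniformly in the place $v$,*
$$\sum_{N\le n<2N}\lambda_v(a^n-b)=O(N\log N).$$

*Proof:* For large $N$, none of these numbers $a^n-b$ is zero. Take two indices $n>n'$ in the range, and put
$$t=n-n',\qquad \theta=\max\bigl(|a^n-b|_v,\ |a^{n'}-b|_v\bigr).$$
If $\theta>|b|_v/2$, then $d_v\log(1/\theta)\le h(b)+\log2$. Otherwise $|a^{n'}|_v\ge|b|_v/2$, so $|a^t-1|_v\le4\theta/|b|_v$. As $a^t\ne1$, we have
$$\lambda_v(a^t-1)\le h(a^t-1)\le t\,h(a)+\log2.$$
In both cases, therefore,
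$$\min\bigl(\lambda_v(a^n-b),\ \lambda_v(a^{n'}-b)\bigr)\le t\,h(a)+h(b)+\log8 .$$

Arrange the $N$ terms of the sum in decreasing order. The first is $O(N)$, being bounded by a height. Among any $i\ge2$ of the indices, two differ by at most $N/(i-1)$. Hence the $i$th term is $O(N/(i-1))$, and summing over $i$ proves the lemma. ∎

The next lemma selects a sparse set of shifts that samples a given set well from every point of an interval.

**Lemma 4:** *Let $1\le J\le L\le N$ be integers and $0<\epsilon<1$, with $L\exp(-\epsilon^2J/32)<1$. Let $\mathcal N\subset[N,2N)$ be a set of at least $\epsilon N$ integers. Then there are an integer $M\in[N,2N)$ and a set $\mathcal A\subset\{0,\ldots,L-1\}$ of $J$ elements such that*
$$\#\{m\in\mathcal A:\ j+m\in\mathcal N\}\ge\epsilon J/8$$
*for every integer $j$ with $M\le j\le M+\epsilon L/4$.*

*Proof:* Cover $[N,2N)$ by at most $2N/L$ intervals $[M,M+L)$ with $M\in[N,2N)$. One of them contains at least $\epsilon L/2$ elements of $\mathcal N$; fix this $M$. For each $j$ in the stated range, $[j,j+L)$ then contains at least $\epsilon L/4$ elements of $\mathcal N$.

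Choose $\mathcal A$ uniformly at random. For each $j$, the expected value of the count is at least $\epsilon J/4$. By Hoeffding's inequality for sampling without replacement ([6], Theorem 1 and §6), the count is less than $\epsilon J/8$ with probability at most $\exp(-2J(\epsilon/8)^2)$. There are at most $L$ values of $j$, so some $\mathcal A$ works for all of them. ∎

We use two published results.

The first is Siegel's lemma ([7], Ch. I). Consider $V$ homogeneous linear equations in $U>V$ unknowns. Suppose the coefficients lie in the ring of integers $\mathcal O_K$ and all their conjugates have modulus at most $B\ge1$. Then there is a non-zero solution in $\mathcal O_K^U$ all of whose conjugates have coordinates of modulus at most $C(CUB)^{V/(U-V)}$, where $C$ depends only on $K$.

The second is the following case of Philippon's zero estimate ([11], Théorème 2.1). Let $\mathbf G$ be a product of $d$ copies of $\mathbf G_a$ and $\mathbf G_m$. Let $W$ be a subspace of its Lie algebra, viewed as a space of invariant derivations, and let $\Sigma\subset\mathbf G(\mathbb C)$ be a finite set containing the identity. Let $\Phi$ be a non-zero polynomial of degree at most $\Delta\ge1$ in each coordinate. Suppose that $\Phi$ and its derivatives along $W$ of order at most $dT$ vanish at every sum of $d$ elements of $\Sigma$. Then there is a connected algebraic subgroup $\mathbf H\ne\mathbf G$ such that
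$$\binom{T+\ell}{\ell}\ \#\bigl((\Sigma+\mathbf H)/\mathbf H\bigr)\le C_d\,\Delta^{\operatorname{codim}\mathbf H},\tag{3}$$
where $\ell=\dim W/(W\cap\operatorname{Lie}\mathbf H)$ and $C_d$ depends only on $d$.

We need one consequence of (3). For $\tau=(\tau_0,\ldots,\tau_r)$, write
$$\partial^\tau=\Bigl(\frac\partial{\partial z}\Bigr)^{\tau_0}\prod_{i=1}^r\Bigl(x_i\frac\partial{\partial x_i}\Bigr)^{\tau_i},\qquad|\tau|=\tau_0+\cdots+\tau_r.$$

**Lemma 5:** *Let $a,c_1,\ldots,c_r$ be multiplicatively independent, let $s=r+1$, and let $\Delta\ge k\ge s+1$. Let $\Phi(u,z,x_1,\ldots,x_r)$ be a non-zero polynomial of degree at most $\Delta$ in each variable. Suppose that*
$$\partial^\tau\Phi(a^j,j,c_1^j,\ldots,c_r^j)=0\qquad(|\tau|\le k)$$
*for $Y$ consecutive integers $j$. Then $Y\le C\Delta(\Delta/k)^s$, where $C$ depends only on $s$.*

*Proof:* Let $\mathbf G=\mathbf G_m\times\mathbf G_a\times\mathbf G_m^r$, which has dimension $s+1$, and write its group law additively. Let $P=(a,1,c_1,\ldots,c_r)$. The sequences $n\mapsto n^i\theta^n$, for distinct pairs $(i,\theta)$ with $\theta\neq0$, are linearly independent. So every non-zero multiple of $P$ generates a Zariski-dense subgroup of $\mathbf G$. In particular, the multiples of $P$ are distinct modulo any proper algebraic subgroup.

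Translation preserves degrees and commutes with $\partial^\tau$, so we may assume $0\le j<Y$. Let $W$ be the hyperplane spanned by $\partial/\partial z$ and the $x_i\,\partial/\partial x_i$. Apply (3) with
$$T=\Bigl\lfloor \frac k{s+1}\Bigr\rfloor,\qquad\Sigma=\Bigl\{jP:\ 0\le j\le\frac{Y-1}{s+1}\Bigr\}.$$
Let $\kappa=\operatorname{codim}\mathbf H$, so $1\le\kappa\le s+1$. Since $W$ is a hyperplane, $\ell\ge\kappa-1$. Thus $k^{\kappa-1}Y\ll\Delta^\kappa$, which gives the lemma. ∎

*Proof of Proposition 2:* Let $N$ be a large integer, and put
$$\epsilon=(\log N)^{-\delta},\qquad\eta=\epsilon^3 .$$
Call a place *small* if it belongs to $S$ or lies over a rational prime $p\le\sqrt N$, and *large* otherwise. There are $O(\sqrt N)$ small places. By Lemma 3, all but $O(N^{3/4}\log N)$ integers $n\in[N,2N)$ satisfy
$$\sum_{v\ \mathrm{small}}\lambda_v(a^n-b)\le N^{3/4}.\tag{4}$$

For $N\le n\le3N$, put
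$$\mu(n)=\sum_{\mathfrak p\ \mathrm{large},\ \mathfrak p\mid E[n]}\lambda_{\mathfrak p}(a^n-b).$$
Let $\mathcal N$ be the set of $n\in[N,2N)$ with $\mu(n)\ge\epsilon N$. Since $h(a^n-b)=n\,h(a)+O(1)$, formula (2) holds for every $n\in[N,2N)$ that satisfies (4) and is not in $\mathcal N$. Summing over dyadic intervals, we see that it is enough to prove $\#\mathcal N<\epsilon N$ for large $N$. Assume the contrary.

If $\mathfrak p$ is large and $N\le n\le3N$, then $\lambda_{\mathfrak p}(a^n-b)=O(N)$, while $\log\mathrm N\mathfrak p\ge\frac12\log N$. So for a suitable constant $C_0\ge1$,
$$\operatorname{ord}_{\mathfrak p}(a^n-b)\le k:=\lceil C_0N/\log N\rceil.\tag{5}$$
The choice of $\delta$ gives $\eta^{2s+5}\log N=(\log N)^\delta$, and hence
$$k=o(\eta^{2s+5}N).\tag{6}$$
Put
$$D=\lceil k/\eta^2\rceil,\qquad J=\lceil D/\eta\rceil,\qquad L=\lfloor\eta^2N\rfloor .$$
By (6), $J\le L$. Also $\epsilon^2J\ge k$, so Lemma 4 applies. Fix $M$ and $\mathcal A$ as in that lemma.

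To keep track of heights, fix an integer $q\ge2$ that is a common denominator for $a^{\pm1}$, $b$, the $c_i$ and the coefficients of $E$. Say that a polynomial over $K$ has *size* at most $R$ if both of the following hold:

- multiplication by $q^{\lfloor R\rfloor}$ makes its coefficients algebraic integers;
- in every complex embedding, the sum of the moduli of its coefficients is at most $e^R$.

Size is subadditive on products. A sum of $t$ polynomials of size at most $R$ has size at most $R+\log t$. A number of size at most $R$ has height $O(R)$.

For $m\in\mathcal A$, let
$$E_m=E(z+m,c_1^mx_1,\ldots,c_r^mx_r).$$
This is a non-zero polynomial over $\mathcal O$ of size $O(L)$. Its value at $(j,c_1^j,\ldots,c_r^j)$ is $E[j+m]$. We seek polynomials $B_m\in\mathcal O_K[z,x_1,\ldots,x_r]$, not all zero and of degree less than $D$ in each variable, such that
$$\sum_{m\in\mathcal A}a^{-m(t+1)}B_mE_m^{2k}=0\qquad(0\le t<J-D).\tag{7}$$

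The coefficients of the $B_m$ are $U=JD^s$ unknowns. If $\nu$ is the degree of $E$, then (7) amounts to at most $V=(J-D)(D+2k\nu)^s$ linear equations. For large $N$,
$$V/U\le(1-\eta/2)(1+2\nu\eta^2)^s\le1-\eta/4 .$$
The coefficients of these equations have size $O(JL)$. After clearing denominators, Siegel's lemma gives a non-zero solution in which every $B_m$ has size
$$O(JL/\eta)=O(\eta JN).$$

Now define
$$\Phi(u,z,x_1,\ldots,x_r)=\sum_{m\in\mathcal A}B_mE_m^{2k}\prod_{m'\in\mathcal A,\ m'\ne m}(a^{m'}u-b).\tag{8}$$
This polynomial has coefficients in $\mathcal O$ and size $O(\eta JN)$. It is non-zero: if $B_m\ne0$, the substitution $u=ba^{-m}$ kills every term of (8) except the $m$th, and that term survives because $a$ is not a root of unity.

The degree of $\Phi$ in each of $z,x_1,\ldots,x_r$ is at most $D+2k\nu\le2D$. To bound its degree in $u$, expand in powers of $1/u$:
$$\frac{\Phi}{\prod_{m\in\mathcal A}(a^mu-b)}=\sum_{m\in\mathcal A}\frac{B_mE_m^{2k}}{a^mu-b}=\sum_{t\ge0}\frac{b^t}{u^{t+1}}\sum_{m\in\mathcal A}a^{-m(t+1)}B_mE_m^{2k}.$$
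By (7), the terms with $t<J-D$ vanish. The denominator on the left has degree $J$, so $\deg_u\Phi<D$.

Let $j$ be an integer with $M\le j\le M+\epsilon L/4$, and let $|\tau|\le k$. We claim that
$$\xi:=\partial^\tau\Phi(a^j,j,c_1^j,\ldots,c_r^j)$$
is zero. Differentiation increases the size of $\Phi$ by at most $k\log(2D)$. Evaluation increases it by $O(DN)$, since all degrees are at most $2D$. As $D\le\eta J$, we get
$$h(\xi)=O(\eta JN)=O(\epsilon^3JN).\tag{9}$$

For a lower bound, note that $\partial^\tau$ does not involve $u$. Also, by Leibniz's rule, $\partial^\tau(B_mE_m^{2k})$ is divisible by $E_m^k$ in $\mathcal O[z,x_1,\ldots,x_r]$. Hence
$$\xi=\sum_{m\in\mathcal A}\omega_m\,E[j+m]^k\prod_{m'\in\mathcal A,\ m'\ne m}(a^{j+m'}-b),\qquad\omega_m\in\mathcal O.\tag{10}$$
All the indices $j+m$ lie in $[N,3N]$.

Let $\mathfrak p$ be a large prime, and let $\mathcal A_{\mathfrak p}$ be the set of $m\in\mathcal A$ with $\mathfrak p\mid E[j+m]$. The $m$th term of (10) contains every factor $a^{j+m'}-b$ except the one with $m'=m$. If $m\in\mathcal A_{\mathfrak p}$, then by (5) the factor $E[j+m]^k$ has order at $\mathfrak p$ at least that of the missing one. Consequently
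$$\operatorname{ord}_{\mathfrak p}\xi\ge\sum_{m\in\mathcal A_{\mathfrak p}}\operatorname{ord}_{\mathfrak p}(a^{j+m}-b).$$
If $\xi\ne0$, we may sum over the large primes and use the choice of $\mathcal A$ to obtain
$$h(\xi)\ge\sum_{m\in\mathcal A}\mu(j+m)\ge\frac{\epsilon J}8\cdot\epsilon N .$$
For large $N$ this is incompatible with (9). The claim follows.

Finally, apply Lemma 5 with $\Delta=2D$ and $Y\ge\epsilon L/4$. It gives
$$\eta^3N\ll\epsilon L\ll D(D/k)^s\ll k\,\eta^{-2s-2},$$
which contradicts (6). ∎

The estimate (5) shows why the argument does not extend directly to a pair of elliptic curves. There heights grow quadratically, so the corresponding bound for multiplicities is $N^2/\log N$. This exceeds the number of exponents.

*Proof of Theorem 1:* Write the group generated by $a$ and the $\beta_i$ as the product of its torsion subgroup and a free group. We may choose a basis $\gamma,c_1,\ldots,c_r$ of the free part, with $r=s-1$, so that $a=\zeta\gamma^e$ for some $e\ge1$ and some $\zeta$ with $\zeta^w=1$.

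Fix a class $n\equiv n_0\pmod w$, and put $b_0=b\zeta^{-n_0}$. For $n$ in this class,
$$a^n-b=\zeta^{n_0}\bigl((\gamma^n)^e-b_0\bigr),\qquad G(n)=g(\gamma^n,n,c_1^n,\ldots,c_r^n),$$
where $g\in\mathcal O[u^{\pm1},z,x_1^{\pm1},\ldots,x_r^{\pm1}]$. Consider the condition
$$g(b',z,x_1,\ldots,x_r)=0\ \text{ identically, for every root $b'$ of $u^e-b_0$.}\tag{11}$$

Suppose (11) holds. The polynomial $u^e-b_0$ is monic and has distinct roots, so it divides $g$, with quotient defined over $\mathcal O$. This gives (a).

Suppose instead that (11) fails at some root $b'$. Condition (1) is unaffected by a finite extension of $K$, so we may assume $b'\in\mathcal O^*$. Multiply $g(b',z,x_1,\ldots,x_r)$ by a monomial in the $x_i$ to obtain a non-zero polynomial $E$ over $\mathcal O$.

Apply Proposition 2 to $\gamma$, $b'$ and $E$. Since $h(\gamma)>0$, for all but $O(x/(\log x)^\delta)$ integers $n\le x$ there is a prime $\mathfrak p\notin S$ that divides $\gamma^n-b'$ but not $E[n]$. If $n$ is in our class, then $\mathfrak p$ divides $a^n-b$, while $G(n)$ is congruent modulo $\mathfrak p$ to a unit multiple of $E[n]$. Thus (1) fails for $n$. This gives (b). ∎

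We end with three consequences. The first contains Erdős's problem as the case $b=d=1$.

**Corollary 6:** *Let $a,b,c,d\in\mathcal O^*$, with $a$ not a root of unity. Let $\mathcal E$ be the set of $n\ge1$ such that every prime of $\mathcal O$ dividing $a^n-b$ divides $c^n-d$. Then*
$$\#\{n\in\mathcal E:\ n\le x\}=O\bigl(x/(\log x)^{1/28}\bigr),$$
*unless $c=\omega a^k$ and $d=\omega^{n_0}b^k$ for some integers $k,n_0$ and some root of unity $\omega$. In particular, if $a,b,c,d$ are positive rationals and $\mathcal E$ has positive upper density, then $c=a^k$ and $d=b^k$ for some $k\in\mathbb Z$.*

*Proof:* Take $G(n)=c^n-d$. Then $s\le2$, so $\delta\ge1/28$. If the estimate fails, then (11) holds for some class $n_0$.

Write $c=\zeta_1\gamma^f\prod c_i^{f_i}$, with $\zeta_1^w=1$, so that
$$g=\zeta_1^{n_0}u^f\prod x_i^{f_i}-d.$$
By (11), all $f_i$ vanish. Moreover $(b')^f$ takes the same value for all $e$ roots $b'$, so $f=ek$ for some integer $k$. With $\omega=\zeta_1\zeta^{-k}$, we find
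$$c=\omega a^k,\qquad d=\zeta_1^{n_0}b_0^k=\omega^{n_0}b^k.$$
For positive rationals, $\omega=1$. ∎

**Corollary 7:** *Let $F(n)=\prod_{i=1}^t(a_i^n-b_i)$, where $a_i,b_i\in\mathcal O^*$ and no $a_i$ is a root of unity. Let $G$ be a recurrence over $\mathcal O$. Suppose that every prime of $\mathcal O$ dividing $F(n)$ divides $G(n)$, for all $n$ in a set of positive upper density. Then there is a recurrence $H$ over $\mathcal O$ such that $G(n)^t=F(n)H(n)$ along an arithmetic progression.*

*Proof:* Let $w$ be the number of roots of unity in $K$. Choose a class modulo $w$ that meets the given set in a set of positive upper density. By Theorem 1, for each $i$ there is a recurrence $H_i$ with $G(n)=(a_i^n-b_i)H_i(n)$ on this class. Multiply these $t$ identities. ∎

**Corollary 8:** *Let $A$ and $B$ be abelian varieties over $\mathbb F_q$, and let $S_0$ be a finite set of primes. Suppose that every prime outside $S_0$ dividing $\#A(\mathbb F_{q^n})$ divides $\#B(\mathbb F_{q^n})$, for all $n$ in a set of positive upper density. Then over $\overline{\mathbb F}_q$, every simple isogeny factor of $A$ is an isogeny factor of $B$.*

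*Proof:* Let $K$ contain the Frobenius eigenvalues of $A$ and $B$, and let $S$ contain the places above $S_0$ and those dividing $q$. Let $\alpha$ be an eigenvalue for $A$, and let the $\beta_j$ be the eigenvalues for $B$. Since $\alpha^n-1$ divides $\#A(\mathbb F_{q^n})$, condition (1) holds on a set of positive upper density for
$$a=\alpha,\qquad b=1,\qquad G(n)=\prod_j(\beta_j^n-1)=\#B(\mathbb F_{q^n}).$$

Hence (11) holds for some class. The polynomial $g$ is a product of factors indexed by $j$, and one of them must vanish identically at $u=b'$. The corresponding $\beta_j$ is therefore a root of unity times a power $\gamma^f$. Since $\alpha=\zeta\gamma^e$ and $|\alpha|=|\beta_j|=\sqrt q$, we have $f=e$. So $\alpha/\beta_j$ is a root of unity.

Pass to a finite extension of $\mathbb F_q$ over which all these ratios become $1$ and the simple factors of $A$ are absolutely simple. Each simple factor $A'$ of $A$ now shares a Frobenius eigenvalue with $B$. By Tate's theorem [12], two abelian varieties over a finite field with a common Frobenius eigenvalue admit a non-zero homomorphism. Thus $A'$ is an isogeny factor of $B$. ∎

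## REFERENCES

[1] Barańczuk, S.: On reduction maps and support problem in K-theory and abelian varieties. *J. Number Theory* **119** (2006), 1–17.

[2] Bugeaud, Y.; Corvaja, P.; Zannier, U.: An upper bound for the G.C.D. of $a^n-1$ and $b^n-1$. *Math. Z.* **243** (2003), 79–84.

[3] Corrales-Rodrigáñez, C.; Schoof, R.: The support problem and its elliptic analogue. *J. Number Theory* **64** (1997), 276–290.

[4] Corvaja, P.; Noguchi, J.: A new unicity theorem and Erdös' problem for polarized semi-abelian varieties. *Math. Ann.* **353** (2012), 439–464.

[5] Corvaja, P.; Zannier, U.: Finiteness of integral values for the ratio of two linear recurrences. *Invent. Math.* **149** (2002), 431–451.

[6] Hoeffding, W.: Probability inequalities for sums of bounded random variables. *J. Amer. Statist. Assoc.* **58** (1963), 13–30.

[7] Lang, S.: *Introduction to transcendental numbers*, Addison-Wesley, Reading, MA, 1966.

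[8] Larsen, M.: The support problem for abelian varieties. *J. Number Theory* **101** (2003), 398–403.

[9] Levin, A.: Greatest common divisors and Vojta's conjecture for blowups of algebraic tori. *Invent. Math.* **215** (2019), 493–533.

[10] Perucca, A.: Two variants of the support problem for products of abelian varieties and tori. *J. Number Theory* **129** (2009), 1883–1892.

[11] Philippon, P.: Lemmes de zéros dans les groupes algébriques commutatifs. *Bull. Soc. Math. France* **114** (1986), 355–383; errata et addenda, **115** (1987), 397–398.

[12] Tate, J.: Endomorphisms of abelian varieties over finite fields. *Invent. Math.* **2** (1966), 134–144.

[13] van der Poorten, A. J.: Solution de la conjecture de Pisot sur le quotient de Hadamard de deux fractions rationnelles. *C. R. Acad. Sci. Paris Sér. I Math.* **306** (1988), 97–102.
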